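\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{proofclaim}{\par\noindent Proof of Claim.\enspace}{\hfill$\clubsuit$\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\title{Polynomial Growth of Matrix Monoids in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Gromov's theorem, a finitely generated group has polynomial growth exactly when it is virtually nilpotent. For matrix semigroups in characteristic zero, Okni\'nski gave in 1996 a necessary condition and a stronger sufficient one. We give an exact criterion: a finitely generated matrix monoid has polynomial growth if and only if its associated groups are finitely generated, virtually nilpotent, and polynomially distorted in the monoid. We also prove a gap theorem with an absolute exponent: growth that is not polynomial is at least $\exp(cn^{1/4}/\log n)$. Finally, we show that polynomial growth is decidable for rational matrices. The proofs combine the factorization trees of Ait El Manssour, Naraghi, Shirmohammadi and Worrell with a $p$-adic lower bound on the number of products of terms of a linear recurrence sequence.
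\end{abstract}

\section{Introduction}

\subsection{Context}
The growth function $\gamma_S(n)$ of a finitely generated monoid $S$ counts the elements that are products of at most $n$ generators. For groups, $\gamma_S$ is bounded by a polynomial precisely when $S$ is virtually nilpotent~\cite{Wolf,Gromov}. Grigorchuk extended this to cancellative semigroups~\cite{Gri88}. Without cancellation the picture is very different. For instance, there are semigroups whose growth is only barely superpolynomial~\cite{Trofimov,BZ}.

It is natural to ask which of these two behaviours is shown by semigroups of matrices. Okni\'nski~\cite{Okn96} proved that if a matrix semigroup has polynomial growth, then each cancellative subsemigroup has a virtually nilpotent group of fractions of finite rank. He proved the converse under the extra hypothesis that these groups have finite unipotent radicals, and treated positive characteristic in~\cite{OknP}. He also found semigroups of integer matrices whose growth is intermediate between polynomial and exponential. Lavrik-M\"annlin~\cite{Lavrik} showed that such a semigroup can grow more slowly than $\exp(\sqrt n)$, answering a question of Grigorchuk. Further examples of intermediate growth are due to Nathanson~\cite{Nathanson} and to Ced\'o and Okni\'nski~\cite{CO}.

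To our knowledge, three questions have remained open in characteristic zero. Which matrix semigroups have polynomial growth? How slowly can the others grow? Can an algorithm tell the two kinds apart?

\subsection{Main Results}
The \emph{associated groups} of a matrix monoid $S$ are the groups generated by its nonempty intersections with the maximal subgroups of the full matrix monoid. Our first result is that $S$ has polynomial growth if and only if each associated group is finitely generated, is virtually nilpotent, and has word length bounded by a polynomial in the word length of $S$. This holds if and only if every two-generated submonoid has polynomial growth. The latter statement is an analogue of the theorem of McNaughton and Zalcstein~\cite{MZ}, by which $S$ is finite if all its cyclic submonoids are.

Our second result is that otherwise $\gamma_S(n)\geq\exp(cn^{1/4}/\log n)$ for some $c>0$ and all large $n$. The exponent $1/4$ does not depend on the dimension or the field. Thus growth rates such as $n^{\log n}$ and $\exp(n^{1/5})$ do not occur. Our third result is an algorithm that decides which case holds for a given finite set of rational matrices.

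The starting point is an idea of Ait El Manssour, Naraghi, Shirmohammadi and Worrell~\cite{ANSW}, who used it to compute Zariski closures of matrix sets given by one-counter languages. They showed that Simon's factorization forests~\cite{Simon} exist in infinite matrix monoids if idempotents are replaced by \emph{stable} matrices, and that stable factors can be pumped inside the Zariski closure.

\subsection{Examples}
The calculations behind the next two examples are in Appendix~\ref{app:ex}.

\begin{example}[Okni\'nski]\label{ex:okn}
Let $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $e=\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$. The associated group of $\langle a,e\rangle$ that contains $e$ is the multiplicative group of positive rationals. It is abelian but not finitely generated. Here $\log\gamma_S(n)$ has order $\sqrt{n/\log n}$~\cite{Lavrik}.\hfill$\blacktriangleleft$
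\end{example}

\begin{example}\label{ex:pair}
Consider
\[
a_1=\begin{pmatrix}1&0&0\\0&1&0\\0&1&1\end{pmatrix},\qquad
a_2=\begin{pmatrix}1&0&0\\0&1&0\\0&0&2\end{pmatrix},\qquad
e=\begin{pmatrix}1&-1&1\\0&1&0\\0&1&0\end{pmatrix}.
\]
All associated groups of $S_1=\langle a_1,e\rangle$ and of $S_2=\langle a_2,e\rangle$ are infinite cyclic. Yet $\gamma_{S_1}(n)=O(n^3)$, while $\gamma_{S_2}(n)\geq\exp(c\sqrt n)$. So the isomorphism types of the associated groups do not determine whether the growth is polynomial. The difference lies in distortion: $ea_2^ke$ is the $(2^k-1)$-th power of a generator of its group.\hfill$\blacktriangleleft$
\end{example}

\subsection{Discussion}
Grigorchuk's Gap Conjecture for groups~\cite{GriGap} places the threshold at $\exp(\sqrt n)$. Our theorem and Example~\ref{ex:okn} show that for matrix monoids the critical exponent lies between $1/4$ and $1/2$. We do not determine it. The only loss occurs in Proposition~\ref{prop:lrs}, a statement about a single recurrence sequence, so any improvement there carries over to monoids. We also give no complexity bound for the algorithm. Finiteness, by comparison, can be decided in polynomial space~\cite{AGLSW}.

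\section{Summary and Overview}

\subsection{Associated Groups}
Throughout, $K$ is a field of characteristic zero, which we may take to be algebraically closed. We fix a finite alphabet $\Sigma$ and a morphism $\varphi:\Sigma^*\to M_d(K)$, and put $S=\varphi(\Sigma^*)$. Adjoining an identity changes growth by at most one, so our results also apply to semigroups. For $s\in S$, let $|s|$ be the length of a shortest word with image $s$.

A matrix $e$ is \emph{stable} if $\rk e=\rk e^2$. The matrices with the same image and kernel as a stable matrix $e$ form a group $\Gamma_e\cong\GL(\im e)$. For stable $e\in S$, the \emph{associated group} $H_e$ is the subgroup of $\Gamma_e$ generated by $S\cap\Gamma_e$. We ignore the trivial case $e=0$. Inverses of singular matrices are always taken in these groups. A finitely generated associated group $H$ is \emph{polynomially distorted} in $S$ if the word length in $H$ of every $s\in S\cap H$ is bounded by a polynomial in $|s|$.

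\begin{theorem}\label{thm:char}
The following are equivalent:
\begin{itemize}
\item[(a)] $S$ has polynomial growth;
\item[(b)] every associated group of $S$ is finitely generated, virtually nilpotent, and polynomially distorted in $S$;
\item[(c)] every submonoid of $S$ generated by two elements has polynomial growth.
\end{itemize}
\end{theorem}

Call a function of $n$ \emph{large} if, for some $c>0$, it is at least $\exp(cn^{1/4}/\log n)$ for all sufficiently large $n$. This property survives division by a polynomial and linear rescaling of $n$. In particular, if a finitely generated submonoid of $S$ has large growth, then so does $S$.

\begin{theorem}\label{thm:gap}
The growth of $S$ is either polynomial or large.
\end{theorem}

\begin{theorem}\label{thm:dec}
It is decidable whether a given finite set of matrices in $M_d(\Q)$ generates a monoid of polynomial growth.
\end{theorem}

\subsection{Invertible Matrices}
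If all generators are invertible, the only associated group is the group they generate, and the distortion condition holds trivially. Theorems~\ref{thm:char} and~\ref{thm:gap} then follow from~\cite{Wolf} and the next result, which we also need in general.

\begin{fact}[Okni\'nski and Salwa~\cite{OS}]\label{fact:OS}
A finitely generated subsemigroup of $\GL_r(K)$ either contains a free subsemigroup on two generators or generates a virtually nilpotent group.
\end{fact}

With singular generators, long products of high rank supply new generators to the groups of lower rank. In Example~\ref{ex:okn} they supply too many eigenvalues. In Example~\ref{ex:pair} they supply unipotent elements that are too big. We show that there are no other obstructions.

\subsection{Factorization and Pumping}
Section~\ref{sec:fact} uses factorization trees to write each element of $S$ as a bounded product of fixed matrices and elements of finitely many associated groups. This gives (b)$\Rightarrow$(a).

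For the converse we pump a stable factor $y^N$ in a context, obtaining a sequence $ex\,y^{Nk}ze$. Roughly, $e$ is \emph{rigid} if $H_e$ is virtually nilpotent and, along all such sequences, determinants are geometric in $k$ and unipotent parts are polynomial in $k$. These conditions are algebraic identities, so they pass to the Zariski closure of $S$. There they constrain not just the powers of one matrix but whole associated groups, and this lets us bound distortion by induction on rank (Section~\ref{sec:rigid}). The same identities underlie the algorithm (Section~\ref{sec:alg}).

\subsection{Recurrence Sequences}
If a pumping condition fails, we need many distinct sums or products of terms of a linear recurrence sequence. Products are the harder case, since the recurrence need not have a dominant root. In Section~\ref{sec:lrs} we take a $p$-adic logarithm and apply difference operators that have order about $m^2$ but coefficients of size only $\exp(O(m\log m))$. The mismatch between these two quantities forces many distinct values.

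\section{Factorization through Associated Groups}\label{sec:fact}

Let $1\leq r\leq d$. We often use the following consequence of the Frobenius rank inequality:
\begin{equation}\label{eq:frob}
\rk(xy)=\rk y=\rk(yz)=r\quad\Longrightarrow\quad\rk(xyz)=r .
\end{equation}
The exterior power $x\mapsto\Lambda^rx$ is multiplicative, and $\Lambda^rx\neq0$ exactly when $\rk x\geq r$.

\begin{fact}\label{fact:tri}
Let $x_1,\dots,x_q,y_1,\dots,y_q$ have rank $r$. If $\rk(x_iy_i)=r$ for all $i$ and $\rk(x_iy_j)<r$ for all $j<i$, then $q\leq\binom dr<2^d$.
\end{fact}
\begin{proof}
Let $v_j$ span the image of $\Lambda^ry_j$. The map $\Lambda^rx_i$ kills $v_1,\dots,v_{i-1}$ but not $v_i$. So the $v_j$ are linearly independent in $\Lambda^rK^d$.
\end{proof}

Following~\cite{ANSW}, a \emph{rank-$r$ sequence} is a sequence of matrices of rank $r$ whose product has rank $r$. We call it stable if its product is stable. For $1\leq r\leq d+1$, let $W_r$ consist of the empty word and the words $w$ with $\rk\varphi(w)\geq r$. An \emph{$r$-atom} is a word in $W_{r+1}\Sigma$ whose image has rank $r$. We use the same name for that image.

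The next proposition describes one stratum of the factorization trees of~\cite{ANSW}. We include a proof because we need this precise form, over any field.

\begin{proposition}\label{prop:tree}
Every $w\in W_r$ is a product of at most $2^{d+1}$ blocks followed by a word of $W_{r+1}$. Each block is either a single $r$-atom or a product of $r$-atoms whose images form a stable rank-$r$ sequence.
\end{proposition}
\begin{proof}
Repeatedly remove the shortest nonempty prefix of rank $r$, until the remaining word lies in $W_{r+1}$. The removed words are $r$-atoms, and their images $x_1,\dots,x_m$ form a rank-$r$ sequence. A product $x_i\cdots x_j$ has the image of $x_i$ and the kernel of $x_j$. So it is stable exactly when $\rk(x_jx_i)=r$.

Put $i_1=1$. Given $i_s\leq m$, let $j_s$ be the largest $j\geq i_s$ such that $x_{i_s}\cdots x_j$ is stable, or $i_s-1$ if there is none. Form the blocks $x_{i_s}\cdots x_{j_s}$ and $x_{j_s+1}$, omitting either if it is empty or out of range, and put $i_{s+1}=j_s+2$.

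Let $i_1<\dots<i_q\leq m$ be the indices obtained. For $s\geq2$ we have $\rk(x_{i_s-1}x_{i_s})=r$. For $t<s$ we have $i_s-1>j_t$, so $\rk(x_{i_s-1}x_{i_t})<r$. Fact~\ref{fact:tri} gives $q\leq2^d$.
\end{proof}

We now move stable blocks into finitely many groups. The ideas in the next two lemmas come from the structure theory of matrix semigroups~\cite{OknBook}; similar constructions appear in~\cite{HOPW,BHKST,AGLSW}.

For stable $e,f\in S$ of rank $r$, write $e\to f$ if $\rk(esf)=r$ for some $s\in S$. This relation is reflexive, and it is transitive by~\eqref{eq:frob}. Write $e\sim f$ if $e\to f\to e$. The equivalence classes are the \emph{classes of rank $r$}.

\begin{lemma}\label{lem:classes}
There are finitely many classes.
\end{lemma}
\begin{proof}
List representatives $e_1,\dots,e_q$ of distinct classes of rank $r$ so that $e_i\to e_j$ implies $i\leq j$. Apply Fact~\ref{fact:tri} with $x_i=y_i=e_i$.
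\end{proof}

For stable $e\in S$ of rank $r$, fix a finite set $A_e\subseteq eS$ such that $\Lambda^rA_e$ and $\Lambda^r(eS)$ have the same linear span. Choose $B_e\subseteq Se$ in the same way.

\begin{lemma}\label{lem:connect}
Let $x_1,\dots,x_k\in S$ be a stable rank-$r$ sequence with product $x\sim e$. There are $a_j\in A_e$ and $b_j\in B_e$ such that the matrices $g_j=a_jx_jb_j$ and $h_j=a_jx_jx_{j+1}b_{j+1}$ lie in $S\cap H_e$, and
\begin{equation}\label{eq:block}
x=x_1b_1\,h\,a_kx_k,\qquad\text{where }h=g_1^{-1}h_1g_2^{-1}\cdots h_{k-1}g_k^{-1}\in H_e .
\end{equation}
\end{lemma}
\begin{proof}
Some $esx$ has rank $r$, hence so does $(esx_1\cdots x_{j-1})x_j$. By the choice of $A_e$, there is $a_j\in A_e$ with $\rk(a_jx_j)=r$. Symmetrically, there is $b_j\in B_e$ with $\rk(x_jb_j)=r$. By~\eqref{eq:frob}, $g_j$ and $h_j$ have rank $r$. As they belong to $eSe$, they lie in $\Gamma_e$.

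The identity of $\Gamma_e$ fixes $\im a_j\subseteq\im e$ pointwise, so $a_j(x_jb_jg_j^{-1}a_jx_j)=a_jx_j$. Since $a_j$ is injective on $\im x_j$, we get $x_j=x_jb_jg_j^{-1}a_jx_j$. The product of these equations is~\eqref{eq:block}.
\end{proof}

\begin{proposition}\label{prop:suff}
Suppose that each class contains an element $e$ for which $H_e$ is finitely generated, virtually nilpotent, and polynomially distorted. Then $S$ has polynomial growth.
\end{proposition}
\begin{proof}
Fix one such $e$ in each class. We show by downward induction on $r$ that the words in $W_r$ of length at most $n$ have polynomially many images. This is clear for $W_{d+1}$.

If it holds for $W_{r+1}$, then it holds for $r$-atoms. Consider a stable block of length at most $n$. The element $h$ in~\eqref{eq:block} is a product of fewer than $2n$ factors $s^{\pm1}$, with $s\in S\cap H_e$ and $|s|=O(n)$. So $h$ lies in a ball of polynomial radius in $H_e$, and this ball has polynomial size~\cite{Wolf}. Thus blocks have polynomially many images, and Proposition~\ref{prop:tree} completes the step. Finally, words outside $W_1$ have image zero.
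\end{proof}

\section{Algebraic Geometry Background}\label{sec:back}

See~\cite{Borel} for the standard facts on algebraic groups used here. The Zariski closure $\cl S\subseteq M_d(K)$ is a monoid. Let $e\in S$ be stable of rank $r\geq1$. Restriction to $\im e$ identifies the algebra $eM_d(K)e$ with $M_r(K)$, and $\Gamma_e$ with $\GL_r(K)$. We write $\delta$ for the determinant on this algebra. Let $\cl H_e$ be the closure of $H_e$ \emph{in $\Gamma_e$}, and let $G_e$ be its identity component.

\begin{fact}\label{fact:dense}
The set $S\cap H_e$ is dense in $\cl H_e$, and $\cl H_e=\cl S\cap\Gamma_e$.
\end{fact}
\begin{proof}
A closed subsemigroup of $\GL_r(K)$ is a group. This gives density, and hence $\cl H_e\subseteq\cl S$. Conversely, the set $O=\{s\in\cl S:\delta(ese)\neq0\}$ is open in $\cl S$, so $S\cap O$ is dense in it. The map $s\mapsto ese$ sends $S\cap O$ into $H_e$, and therefore sends $O$ into $\cl H_e$. So if $s\in\cl S\cap\Gamma_e$, then $s=e^{-1}(ese)e^{-1}\in\cl H_e$.
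\end{proof}

In particular, $S\cap G_e$ is dense in $G_e$, and we can fix a finite set $R_e\subseteq S\cap H_e$ of coset representatives for $G_e$ in $\cl H_e$. For $g\in\cl H_e$, let $\kappa(g)$ be the element of $R_e$ with $\kappa(g)g\in G_e$.

A connected nilpotent closed subgroup $G$ of $\GL_r(K)$ is a direct product $T\times U$ of a torus and a unipotent group. In a suitable basis $T$ is diagonal and $U$ is upper unitriangular. It follows that $G$ has nilpotency class at most $d$. In characteristic zero $G$ is divisible, and $U$ is an affine space as a variety.

When $G_e$ is nilpotent we write $G_e=T_e\times U_e$ and use such a basis. For $g\in\cl H_e$ we then let $\nu(g)$ be the $U_e$-component of $\kappa(g)g$. The map $\nu:\cl H_e\to U_e$ is a morphism of varieties.

\paragraph{Exponential Polynomials.}
Let $\Theta\leq K^\times$ be finitely generated and torsion-free. Let $\mathcal E(\Theta)$ be the ring of sequences $k\mapsto\sum_iq_i(k)\alpha_i^k$, for $k\geq1$, where $q_i\in K[k]$ and $\alpha_i\in\Theta$. It is a Laurent polynomial ring over $K[k]$. So it is a domain, and its units are the sequences $c\alpha^k$ with $c\neq0$. If the entries of a sequence of matrices lie in $\mathcal E(\Theta)$, then its vanishing ideal is prime, and so its closure is irreducible.

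The entries of $S$ lie in a finitely generated field $K_0$. Only finitely many roots of unity have degree at most $d!$ over $K_0$. Fix a common multiple $N\geq d$ of their orders. For $y\in S$, the nonzero eigenvalues of $y^N$ then generate a torsion-free group $\Theta$. The entries of $y^{Nk}$ lie in $\mathcal E(\Theta)$, with all $q_i$ of degree less than $d$.

\section{Sums and Products of Recurrence Sequences}\label{sec:lrs}

Let $\mathcal I_n$ be the collection of sets of positive integers with sum at most $n$. This section proves the following.

\begin{proposition}\label{prop:lrs}
Let $a\in\mathcal E(\Theta)$.
\begin{itemize}
\item[(i)] If $a$ is not a polynomial, then the number of distinct sums $\sum_{k\in I}a(k)$ with $I\in\mathcal I_n$ is large.
\item[(ii)] If $a$ is neither zero nor a unit, then the number of distinct products $\prod_{k\in I}a(k)$ with $I\in\mathcal I_n$ is large.
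\end{itemize}
\end{proposition}

Let $p$ be an odd prime. In this section $|\cdot|$ denotes the $p$-adic absolute value. We call a power series $f=\sum_jb_jx^j/j!\in\Q_p[[x]]$ \emph{steady} if there are $C\geq1$ and an infinite set $J$ of positive integers with bounded gaps such that
\[
b_j\neq0\quad\text{and}\quad|b_i|\leq C|b_j|\qquad\text{for all }j\in J\text{ and }i>j .
\]

\begin{lemma}\label{lem:steady}
Let $f$ be steady, and let $L=(p-1)p^s$ with $s$ sufficiently large. Then $f$ converges on $L\Z_p$, and the number of distinct sums $\sum_{k\in I}f(Lk)$, over sets $I\subseteq\N$ with $\sum_{k\in I}(k+1)\leq n$, is large.
\end{lemma}
\begin{proof}
Take $p^s\geq pC$ and replace $f(x)$ by $f(Lx)$. Then
\begin{equation}\label{eq:decay}
|b_{j+l}|\leq p^{-l}|b_j|\qquad(j\in J,\ l\geq1).
\end{equation}
Legendre's formula gives $|1/(l+1)!|\leq p^{l/2}$, so $f$ converges on $\Z_p$.

Let $i_1,i_2,\dots$ be the sequence $1;\,1,2;\,1,2,3;\dots$, and put $P_j(X)=\prod_{t\leq j}(X^{i_t}-1)$. Products of this form were used by Atkinson~\cite{Atkinson} for a problem of Erd\H os and Szekeres. Writing $P_j=\sum_kc_{jk}X^k$, define $\sigma_j=\sum_kc_{jk}f(k)$.

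\begin{claim}\label{clm:norm}
If $j\leq m(m+1)/2$, then $\deg P_j\leq m^3$, and the ordinary absolute values of the coefficients of $P_j$ sum to at most $2^mm!$.
\end{claim}
\begin{proofclaim}
There are at most $m^2$ factors, each of degree at most $m$. For some $l\leq m$, the polynomial $P_j$ is the product of $V=\prod_{0\leq u<v<l}(X^{v-u}-1)$ and at most $l$ further binomials. Up to a power of $X$, the polynomial $V$ is the Vandermonde determinant $\det(X^{uv})_{0\leq u,v<l}$, which is a signed sum of $l!$ monomials.
\end{proofclaim}

\begin{claim}\label{clm:val}
The numbers $|\sigma_j|$, for $j\in J$, are nonzero and strictly decreasing.
\end{claim}
\begin{proofclaim}
Expanding $f$ shows that $\sigma_j=\sum_ib_i\,[z^i]P_j(\exp z)$, where $[z^i]$ extracts a coefficient. Since $\exp(iz)-1=iz\sum_l(iz)^l/(l+1)!$, we have
\[
P_j(\exp z)=i_1\cdots i_j\,z^j\sum_{l\geq0}u_lz^l,\qquad u_0=1,\quad|u_l|\leq p^{l/2}.
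\]
Hence $\sigma_j=i_1\cdots i_j\sum_lu_lb_{j+l}$. For $j\in J$ the term $l=0$ strictly dominates, by~\eqref{eq:decay}. So $|\sigma_j|=|i_1\cdots i_j|\,|b_j|$, and a second use of~\eqref{eq:decay} gives the claim.
\end{proofclaim}

Fix a large $m$; the positive constants $c_1,c_2$ below do not depend on it. At least $c_1m^2$ indices $j\in J$ satisfy $j\leq m(m+1)/2$. By Claim~\ref{clm:val} and the ultrametric inequality, the corresponding $\sigma_j$ have pairwise distinct subset sums.

We now use the standard device of a maximal dissociated set. Let $Y\subseteq\{0,\dots,m^3\}$ be maximal such that the numbers $f(k)$, for $k\in Y$, have pairwise distinct subset sums. By maximality, every $f(k)$ with $k\leq m^3$ is a combination of these numbers with coefficients in $\{-1,0,1\}$. By Claim~\ref{clm:norm}, each subset sum of our $\sigma_j$ is then an integer combination of them, with coefficients between $-m^22^mm!$ and $m^22^mm!$. Therefore
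\[
2^{c_1m^2}\leq\bigl(2m^22^mm!+1\bigr)^{\#Y},
\]
and so $\#Y\geq c_2m/\log m$.

Keep $\lceil c_2m/\log m\rceil\leq m$ elements of $Y$. Their subsets $I$ give at least $2^{c_2m/\log m}$ distinct sums, and each satisfies $\sum_{k\in I}(k+1)\leq2m^4$. Take $m=\lfloor(n/2)^{1/4}\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lrs}]
We interpolate $a$ by Skolem's method. Write $a(k)=\sum_iq_i(k)\alpha_i^k$ with the $\alpha_i$ distinct and the $q_i$ nonzero, and let $D=\max_i\deg q_i$. Since $\mathcal E(\Theta)$ is a domain, there is $k_0\geq1$ such that $a(k_0)\neq0$ and the polynomial
\[
Q(x)=\sum_iq_i(k_0+x)\alpha_i^{k_0}
\]
has degree exactly $D$.

Cassels' theorem~\cite{Cassels} says that a finitely generated field of characteristic zero embeds in $\Q_p$, for infinitely many $p$, in such a way that finitely many given nonzero elements become units. Choose $p>D+2$ so that the $\alpha_i$ and all nonzero coefficients of $Q$ and of the $q_i$ are units. Put $\lambda_i=\log(\alpha_i^{p-1})/(p-1)\in p\Z_p$. As $\Theta$ is torsion-free, the $\lambda_i$ are distinct, and $\lambda_i=0$ only if $\alpha_i=1$. The series
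\[
A(x)=\sum_iq_i(k_0+x)\alpha_i^{k_0}\exp(\lambda_ix)\in\Z_p[[x]]
\]
is congruent to $Q$ modulo $p$, and $A(0)=a(k_0)$ is a unit. Moreover $A(x)=a(k_0+x)$ whenever $x\in\N$ is a multiple of $p-1$.

\begin{claim}
In case (i), the series $A$ is steady.
\end{claim}
\begin{proofclaim}
The numbers $b_j=A^{(j)}(0)$ satisfy the recurrence with characteristic polynomial $\prod_i(X-\lambda_i)^{D+1}$. This polynomial is monic over $\Z_p$, say of degree $\ell$. The $b_j$ are not eventually zero, since $A$ is not a polynomial. So among any $\ell$ consecutive terms, one of greatest absolute value is nonzero and is at least as large as every later term.
\end{proofclaim}

\begin{claim}
In case (ii), the series $f=\log(A/A(0))$ is steady.
\end{claim}
\begin{proofclaim}
Put $b_j=f^{(j)}(0)$. Suppose first that $D\geq1$. The series $f'=A'/A=\sum_j\beta_jx^j$ lies in $\Z_p[[x]]$ and reduces to $Q'/Q$ modulo $p$. Since $1\leq D<p$, this rational function over $\mathbb F_p$ is not a polynomial. Its coefficients are thus eventually periodic and not eventually zero. As $b_j=(j-1)!\,\beta_{j-1}$, we can take $C=1$ and $J=\{j:|\beta_{j-1}|=1\}$.

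Now let $D=0$, so that there are at least two $\alpha_i$. We follow the measure-theoretic proof of the Kummer congruences. As formal series, $A(x)=B(\exp x-1)$, where $B(Z)=\sum_iq_i\alpha_i^{k_0}(1+Z)^{\lambda_i}$ is a unit of $\Z_p[[Z]]$. Every element of $\Z_p[[Z]]$ equals $\int(1+Z)^t\,d\mu(t)$ for some $\Z_p$-valued measure $\mu$ on $\Z_p$~\cite[Chapter~4]{Lang}. Applying this to $(1+Z)B'/B$ and substituting $Z=\exp x-1$, we get
\[
b_{j+1}=\int_{\Z_p}t^j\,d\mu(t)\qquad(j\geq0).
\]
The series $f'$ is not constant, because $A$ is not a multiple of a single exponential. So $\mu$ is not a multiple of the point mass at $0$. Let $u$ be least such that the restriction of $\mu$ to $p^u\Z_p^\times$ is nonzero. Then $p^{-uj}b_{j+1}\in\Z_p$ and
\[
p^{-uj}b_{j+1}\equiv\mu_j\pmod{p^j},\qquad\text{where }\mu_j=\int_{p^u\Z_p^\times}(t/p^u)^j\,d\mu(t).
\]
Polynomials are dense in the continuous functions, so some $\mu_{j_0}$ is nonzero, say of valuation $v$. By Euler's theorem, $\mu_j\equiv\mu_{j_0}\pmod{p^{v+1}}$ whenever $j\equiv j_0\pmod{(p-1)p^v}$. For $j>v$ in this progression we get $|b_{j+1}|=p^{-uj-v}$, while $|b_{i+1}|\leq p^{-ui}\leq p^{-uj}$ for all $i>j$. So $f$ is steady with $C=p^v$.
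\end{proofclaim}

Apply Lemma~\ref{lem:steady}. For each set $I$ in that lemma, $\{k_0+Lk:k\in I\}$ belongs to $\mathcal I_{(k_0+L)n}$. This proves~(i). For~(ii), take $s$ so large that $f(x)\in p\Z_p$ and $A(x)=A(0)\exp f(x)$ on $L\Z_p$. Then
\[
\prod_{k\in I}a(k_0+Lk)=A(0)^{\#I}\exp\Bigl(\sum_{k\in I}f(Lk)\Bigr).
\]
The exponential is injective on $p\Z_p$, and $\#I$ takes at most $n+1$ values. This proves~(ii).
\end{proof}

\section{Rigidity}\label{sec:rigid}

Let $e\in S$ be nonzero and stable. For $x,y,z\in\cl S$ and $k\geq1$, write $M_k=ex\,y^{Nk}ze$. We call $e$ \emph{rigid} if the following hold.
\begin{itemize}
\item[(R0)] $G_e$ is nilpotent.
\item[(R1)] $\delta(M_1)\delta(M_3)=\delta(M_2)^2$ for all $x,y,z\in\cl S$.
\item[(R2)] $\sum_{k=0}^d(-1)^k\binom dk\nu(M_{k+1})=0$ for all $x,y,z\in\cl S$ such that $\delta(M_1)\cdots\delta(M_{d+1})\neq0$.
\end{itemize}
The sum in (R2) is defined, by (R0) and Fact~\ref{fact:dense}. Pumping conditions in the spirit of (R1) are used for weighted automata in~\cite{JMP}.

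\subsection{Failure of Rigidity}

\begin{proposition}\label{prop:lower}
If some nonzero stable $e\in S$ is not rigid, then $S$ has a two-generated submonoid of large growth.
\end{proposition}
\begin{proof}
We consider the first condition that fails.

\emph{(R0) fails.} The $N$-th power map of $G_e$ is dominant, since its differential at the identity is invertible. By density, there are therefore $g_1,\dots,g_{d+1}\in S\cap G_e$ for which the iterated commutator $[g_1^N,\dots,g_{d+1}^N]$ is nontrivial. Let $G$ be the identity component of the closure in $\Gamma_e$ of the group they generate. The closure of $\{g_i^{Nk}:k\geq1\}$ is an irreducible group, so $g_i^N\in G$. Thus $G$ does not have class at most $d$, and hence is not nilpotent. The group generated by the $g_i$ is then not virtually nilpotent. By Fact~\ref{fact:OS}, $S$ contains a free subsemigroup on two generators.

\emph{(R1) fails.} By density it fails for some $x,y,z\in S$. The sequence $\delta(M_k)$ lies in a ring $\mathcal E(\Theta)$, and is neither zero nor a unit. By Proposition~\ref{prop:lrs}(ii), the number of distinct products $\prod_{k\in I}M_k$, taken in increasing order over nonempty $I\in\mathcal I_n$, is large. Each has the form $ex\,w\,ze$, where $w$ is a product of $O(n)$ factors from $\{y,ze^2x\}$. So $\langle y,ze^2x\rangle$ has large growth.

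\emph{(R2) fails.} The sum in (R2) is a regular function on an open subset of $\cl S^3$. So the condition fails for some $x,y,z\in S$. Apply (R1) with $xy^{Nj}$ in place of $x$, for all $j\geq0$. This shows that $\delta(M_k)$ is a nonzero geometric sequence, hence a unit of $\mathcal E(\Theta)$. All $M_k$ thus lie in $H_e$. Their closure is irreducible, so $\kappa=\kappa(M_k)$ does not depend on $k$.

The matrices $\kappa M_k\in G_e$ are upper triangular. Their diagonal entries lie in $\mathcal E(\Theta)$ and multiply to a unit, so each is a unit. Dividing by the diagonal shows that the entries of $\nu(M_k)$ lie in $\mathcal E(\Theta)$, with coefficient polynomials of degree less than $d$. As (R2) fails, some entry is not a polynomial in $k$. Choose such an entry $a(k)$, in position $(i,j)$ with $j-i$ least.

For $I\in\mathcal I_n$, the $U_e$-component of $\prod_{k\in I}\kappa M_k$ is $\prod_{k\in I}\nu(M_k)$. Its $(i,j)$ entry is $\sum_{k\in I}a(k)+\eta_I$. Here $\eta_I$ is a sum of $n^{O(1)}$ products, each of fewer than $d$ entries nearer to the diagonal. Those entries are fixed polynomials evaluated at integers $k\leq n$. Hence $\eta_I$ is an integer combination of a fixed finite set with coefficients of size $n^{O(1)}$, and it takes polynomially many values. By Proposition~\ref{prop:lrs}(i), the number of distinct products $\prod_{k\in I}\kappa M_k$ is large. As before, $\langle y,ze\kappa ex\rangle$ has large growth.
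\end{proof}

\subsection{Templates}
A \emph{template} is a map of the form
\[
F:G_{e_1}\times\dots\times G_{e_m}\to\cl S,\qquad F(g_1,\dots,g_m)=c_0g_1c_1\cdots g_mc_m,
\]
where $m\geq0$, the $c_i$ lie in $S$, and the $e_i$ are rigid. Its domain is a connected nilpotent group $T\times U$. A product of templates in disjoint variables is again a template.

\begin{lemma}\label{lem:template}
Let $e$ be rigid, let $F$ be a template with domain $T\times U$, and put $\Phi(g)=eF(g)e$. Suppose that $\delta\circ\Phi$ is not identically zero. Then it vanishes nowhere. Moreover, there are $\kappa\in R_e$, $t_0\in T_e$, a homomorphism $\tau:T\to T_e$ and a polynomial map $P:U\to U_e$ such that
\[
\kappa\,\Phi(tu)=t_0\,\tau(t)\,P(u)\qquad(t\in T,\ u\in U).
\]
\end{lemma}
\begin{proof}
Fix all arguments but one, which ranges over $G'=T'\times U'$. The resulting map has the form $\Psi(g)=exgze$ with $x,z\in\cl S$. Every $h\in G'$ is an $N$-th power in $G'\subseteq\cl S$. So (R1) and (R2) apply to $M_k=\Psi(gh^k)$, for all $g,h\in G'$.

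Suppose that $\delta(\Psi(g_0))=0$, and let $g_1\in G'$. Choose $g,h$ with $gh=g_0$ and $gh^2=g_1$. Then (R1) gives $\delta(\Psi(g_1))=0$. Changing one argument at a time, we conclude that $\delta\circ\Phi$ vanishes nowhere.

By Fact~\ref{fact:dense} and connectedness, $\Phi$ takes its values in one coset of $G_e$. So $\kappa\Phi$ takes values in $G_e$, for some $\kappa\in R_e$. Each diagonal entry of $\kappa\Phi$ is a regular function without zeros on the product of a torus and an affine space. It is therefore a constant times a character of $T$. This gives $t_0$ and $\tau$.

It remains to show that $\nu(\Phi(tu))$ does not depend on $t$. Again it suffices to treat one argument. Fix $u\in U'$ and expand $\nu(\Psi(ut))=\sum_\chi C_\chi\chi(t)$, a finite sum over characters of $T'$ with matrix coefficients. Condition (R2), with $g=ut'$ and $h=t$, reads
\[
\sum_\chi C_\chi\,\chi(t')\,\chi(t)\,(1-\chi(t))^d=0\qquad(t,t'\in T').
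\]
By linear independence of characters in $t'$, we get $C_\chi=0$ for every $\chi\neq1$.
\end{proof}

\subsection{Bounding Distortion}
We consider families $(g_\iota)$ in which each index $\iota$ has a \emph{size} $n_\iota\geq1$. A family in a group is \emph{small} if there are a finite subset $X$ of the group and a polynomial $q$ such that each $g_\iota$ is a product of at most $q(n_\iota)$ elements of $X\cup X^{-1}$. Smallness is preserved by finite unions, homomorphisms, inverses, and products of polynomially many members of polynomially bounded size. The following lemma is proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
\begin{itemize}
\item[(i)] If a small family in a virtually nilpotent group lies in a subgroup, then it is small in that subgroup.
\item[(ii)] A polynomial map between groups of unitriangular matrices sends small families to small families.
\end{itemize}
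\end{lemma}

A family of matrices is \emph{controlled} if its index set splits into finitely many parts, on each of which the family is the image of a small family under a template. Products of a bounded number of members of controlled families form a controlled family, provided that the size of a product is at least that of each factor.

\begin{proposition}\label{prop:upper}
Suppose that every class contains a rigid element. Then for every rigid $e$, the group $H_e$ is finitely generated, virtually nilpotent, and polynomially distorted.
\end{proposition}
\begin{proof}
The proof consists of two claims.

\begin{claim}\label{clm:transfer}
If $e$ is rigid, then every controlled family with values in $H_e$ is small in $H_e$.
\end{claim}
\begin{proofclaim}
We may assume that the family is nonempty and has the form $x_\iota=F(t_\iota u_\iota)$, where $(t_\iota u_\iota)$ is small in the domain $T\times U$ of one template $F$. The projections $(t_\iota)$ and $(u_\iota)$ are small. Lemma~\ref{lem:template} gives $\kappa ex_\iota e=t_0\tau(t_\iota)P(u_\iota)$, which is small in $G_e$ by Lemma~\ref{lem:small}(ii). So $(x_\iota)$ is small in the virtually nilpotent group $\cl H_e$. Now apply Lemma~\ref{lem:small}(i).
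\end{proofclaim}

\begin{claim}\label{clm:control}
For each $r$, the family $(\varphi(w))_{w\in W_r}$, with sizes $|w|+1$, is controlled.
\end{claim}
\begin{proofclaim}
We use downward induction, the case $r=d+1$ being trivial. Suppose that the claim holds for $r+1$. Then the $r$-atoms form a controlled family. By Proposition~\ref{prop:tree} and Lemma~\ref{lem:classes}, it suffices to treat stable blocks whose product is equivalent to one fixed rigid element $e$.

The matrices $g_j$ and $h_j$ of Lemma~\ref{lem:connect} are products of at most two atoms and two elements of a finite set. So they form a controlled family with values in $H_e$, which is small by Claim~\ref{clm:transfer}. For a block of length $n$, the element $h$ in~\eqref{eq:block} has fewer than $2n$ such factors. The elements $h$ therefore form a small family too.

Write $h=cg$ with $c\in R_e$ and $g\in G_e$. By Lemma~\ref{lem:small}(i), the elements $g$ form a small family in $G_e$. The block has image $x_1b_1cga_kx_k$, so the blocks form a controlled family.
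\end{proofclaim}

Let $e$ be rigid. By (R0), $H_e$ is virtually nilpotent. A shortest word for any $s\in S\cap H_e$ lies in $W_1$. By the two claims, these elements $s$, with sizes $|s|+1$, form a small family in $H_e$. They generate $H_e$, so $H_e$ is finitely generated and polynomially distorted.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:char} and~\ref{thm:gap}]
Proposition~\ref{prop:suff} gives (b)$\Rightarrow$(a), and (a)$\Rightarrow$(c) is clear. Suppose that (c) holds, or that the growth of $S$ is not large. By Proposition~\ref{prop:lower}, every nonzero stable element of $S$ is rigid. Proposition~\ref{prop:upper} then gives (b), and hence (a).
\end{proof}

\section{Algorithm for Polynomial Growth}\label{sec:alg}

It would suffice to test one element of each class for rigidity. In general, however, representatives of the classes cannot be computed. Indeed, $\{s\oplus1:s\in S\}$ has a class of rank one exactly when $0\in S$, and this is undecidable~\cite{Paterson}. We show that they can be computed as long as the rigidity tests succeed.

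\begin{lemma}\label{lem:short}
Every class of rank $r$ contains a product of at most $2^d$ many $r$-atoms.
\end{lemma}
\begin{proof}
The only class of rank $d$ contains the empty product. Let $r<d$, and let $x=\varphi(w)$ be stable of rank $r$. Cut a high power of $w$ into $r$-atoms as in Proposition~\ref{prop:tree}. Each atom has length at most $2|w|$. So there are two cut points that are congruent modulo $|w|$ and at least $2|w|$ apart.

The atoms between them have product $y=\varphi(vw^ju)$, where $w=uv$ and $j\geq1$. The matrices $y^2$, $x\varphi(u)y$ and $y\varphi(v)x$ are images of factors of powers of $w$ that contain $w$. They therefore have rank $r$. So $y$ is stable and $y\sim x$.

Let $x_1$ be the first atom of $y$. Take a shortest stable rank-$r$ sequence of atoms $x_1,\dots,x_l$ that begins with it. Its product is stable and has the same image as $y$, so it is equivalent to $y$. If $\rk(x_ix_{j+1})=r$ for some $i<j<l$, then by~\eqref{eq:frob} we could delete $x_{i+1},\dots,x_j$. Hence Fact~\ref{fact:tri} applies to the pairs $(x_i,x_{i+1})$ in reverse order, and $l\leq2^d$.
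\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Here $K=\cl\Q$, and $N$ can be computed from $d$. By the theorem of Hrushovski, Ouaknine, Pouly and Worrell~\cite{HOPW}, defining equations for $\cl S$ can be computed from the generators.

\begin{claim}
It is decidable whether a given nonzero stable $e\in S$ is rigid.
\end{claim}
\begin{proofclaim}
We obtain $\cl H_e$ from Fact~\ref{fact:dense}, and $G_e$ by decomposing it into irreducible components. We find $R_e$ by enumerating $S$. Condition (R0) says that commutators of weight $d+1$ are trivial in $G_e$. The map $\nu$ is first-order definable through the Jordan decomposition. So (R0)--(R2) are first-order sentences over $\cl\Q$, and quantifier elimination decides them.
\end{proofclaim}

The sets $A_e$ and $B_e$ are also computable: multiply by generators until the span stops growing.

The algorithm has stages $r=d,\dots,1$. Stage $r$ starts with a finite list of templates whose images cover $\varphi(W_{r+1})$. For $r=d$ the constant template with value the identity matrix will do. From this list we form finitely many templates that cover all products of at most $2^d$ many $r$-atoms.

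For each such template $F$, compute the maximum $\rho$ of $\rk F(g)^d$ by quantifier elimination. If $\rho<r$, discard $F$. Otherwise, search for a point $g$ of the domain with coordinates in $S$ at which the maximum is attained. The search ends, since the condition is open and such points are dense. Then $e_F=F(g)^d$ is a stable element of $S$ of rank $\rho$. If it is not rigid, answer \emph{no}. This is correct by Proposition~\ref{prop:lower}.

\begin{claim}
If all $e_F$ are rigid, then every class of rank $r$ contains one of them.
\end{claim}
\begin{proofclaim}
By Lemma~\ref{lem:short}, the class contains a value $x$ of one of the templates $F$. As $x$ is stable, $\rho\geq r$. Apply Lemma~\ref{lem:template} to $e=e_F$ and the product of $d$ copies of $F$. The resulting map $\Phi$ takes the value $e^3$, so $\delta\circ\Phi$ vanishes nowhere. In particular $\rk(ex^de)=\rho$. It follows that $\rho=r$ and $x\sim e$.
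\end{proofclaim}

We now have rigid representatives of all classes of rank $r$. By~\eqref{eq:block}, every stable block is covered by a template of the form $F_1\,bc\,g\,a\,F_2$. Here $F_1$ and $F_2$ come from the list for single atoms, $e$ is one of the representatives, $(a,b,c)\in A_e\times B_e\times R_e$, and $g$ ranges over $G_e$. Proposition~\ref{prop:tree} then yields a finite list of templates covering $\varphi(W_r)$. This completes the stage.

If all stages are completed, answer \emph{yes}. Every class then contains a rigid element, so the growth is polynomial by Propositions~\ref{prop:upper} and~\ref{prop:suff}.
\end{proof}

\appendix

\section{Computations for the Examples}\label{app:ex}

In Example~\ref{ex:okn} we have $ea^ke=(k+1)e$. The elements of $S\cap\Gamma_e$ are thus the positive integer multiples of $e$.

In Example~\ref{ex:pair}, write $e=VW$ and define $u(m)$ by
\[
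V=\begin{pmatrix}1&0\\0&1\\0&1\end{pmatrix},\qquad
W=\begin{pmatrix}1&-1&1\\0&1&0\end{pmatrix},\qquad
u(m)=\begin{pmatrix}1&m\\0&1\end{pmatrix}.
\]
Then $Wa_1^kV=u(k)$ and $Wa_2^kV=u(2^k-1)$. Let $a$ be $a_1$ or $a_2$. Each element of $\langle a,e\rangle$ is a power of $a$ or has the form $a^iVu(m)Wa^j$ with $i,j,m\in\N$. An element of the second kind acts on its image as $u(m)Wa^{j+i}V\in u(\Z)$, in the basis given by the columns of $a^iV$. Since the image determines $i$, all associated groups are infinite cyclic.

In $S_1$, a word of length $n$ gives $i+j+m\leq n$, so the growth is $O(n^3)$. In $S_2$, the products $\prod_{k\in I}ea_2^ke$ with $\emptyset\neq I\subseteq\{1,\dots,l\}$ have length $O(l^2)$. They are distinct, since each number $2^k-1$ exceeds the sum of the earlier ones.

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

(i) Every subgroup of a finitely generated nilpotent group is finitely generated, and its word length is bounded by a polynomial in the ambient word length~\cite{Osin}. Subgroups of finite index are undistorted, so the same holds in finitely generated virtually nilpotent groups. Apply this to the group generated by the finite set $X$ and to its intersection with the given subgroup.

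(ii) Call a family in $K$ small if it is small in the additive group of $K$. Constant families are small, and so are termwise sums and products of small families. It therefore suffices to show that a family in a group $U$ of $l\times l$ unitriangular matrices is small if and only if its entries are.

A product of $m$ unitriangular matrices $(I+N_1)\cdots(I+N_m)$ expands into at most $(m+1)^l$ products of fewer than $l$ of the $N_i$. If the $N_i$ come from a finite set, then so do these products. Hence a small family has small entries.

Conversely, a unitriangular matrix $(u_{ij})$ is the product of the elementary matrices $I+u_{ij}E_{ij}$, for $i<j$, taken row by row from the bottom up. Each map $c\mapsto I+cE_{ij}$ is a homomorphism. So a family with small entries is small in the full unitriangular group. That group is nilpotent, so by~(i) the family is small in $U$.\qed

\end{document}
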